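\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\HYL}{{\scriptscriptstyle(\mathrm{HYL})}}
\newcommand{\lsc}{\mathrm{l.s.c.}}

\begin{document}

\title[Large deviations for HYL cycle counts]
{A short proof of the large deviation principle for Bosonic cycle counts in the HYL model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10; Secondary 82B10}
\keywords{Large deviations, empirical cycle counts, Huang--Yang--Luttinger model,
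lower semicontinuous regularisation, pressure}

\begin{abstract}
This paper gives an elementary proof of the large deviation principle of Adams and
Dickson for the empirical cycle counts of the Huang--Yang--Luttinger (HYL) model. It
covers all dimensions, all chemical potentials, all couplings $a>b\ge0$, and empty,
periodic and Dirichlet boundary conditions. Once the first $K$ cycle counts are fixed,
the minimum of the energy over the remaining ones is found by completing a square, and it
equals the regularised energy of the truncated sequence. Both large deviation bounds
follow from this identity, Stirling's formula and the exponential series. No theorem of
large deviation theory is used.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

\noindent In this paper we give a short proof of the main large deviation principle (LDP)
of Adams and Dickson \cite[Theorem~1.6]{AD18}. It concerns a gas of bosons whose energy is
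a quadratic function of the cycle counts with a negative counter term. The difficulty is
that particles can escape into very long cycles, so that the energy is discontinuous and in
general not even lower semicontinuous. The known proof passes through LDPs for the ideal
gas and for the particle mean-field model. We estimate the weights of the interacting model
directly. Section~\ref{sec-discussion} compares the two proofs and describes what we take
from earlier work.

\subsection{The model}\label{sec-model}
Fix $d\in\N$ and $\beta>0$. Let $\Lambda_N=[-N,N]^d$ and write $V=|\Lambda_N|=(2N)^d$. Let
$g^{\bc}_t$ be the kernel of $\ex^{t\Delta}$ on $\R^d$ if $\bc=\varnothing$, and on
$\Lambda_N$ with periodic or Dirichlet boundary condition if $\bc=\per$ or $\bc=\Dir$. The
weights of cycles of length $k\in\N$ in finite and in infinite volume are
\begin{equation}\label{weights}
q_{N,k}=\frac1{kV}\int_{\Lambda_N}g^{\bc}_{k\beta}(u,u)\,\mathrm du,
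\qquad
q_k=\frac1{(4\pi\beta)^{d/2}k^{1+d/2}},
\end{equation}
and $\bar q=\sum_kq_k<\infty$. For $\bc\in\{\per,\Dir\}$ we follow
\cite[Appendix~A]{AD18} and redefine $q_{N,k}=0$ for $k>N$. The main theorem holds with or
without this cut-off, since its proof uses only that
\begin{equation}\label{W}
\lim_{N\to\infty}q_{N,k}=q_k\quad\text{for each }k,
\qquad\qquad
C:=\sup_{N,k}q_{N,k}<\infty .
\end{equation}
Both facts are checked in Appendix~\ref{app-bc}.

Let $X=\ell_1(\R_+)$ be the closed cone of non-negative sequences in $\ell_1(\R)$. For
$\alpha\le0$ take independent Poisson variables $\mathcal N_k$ with means
$Vq_{N,k}\ex^{\beta\alpha k}$. The \emph{reference measure} $\nu_{N,\alpha}$ is the law of
the \emph{empirical cycle count} $(\mathcal N_k/V)_{k\in\N}$. The means are summable, so
$\nu_{N,\alpha}$ is carried by the countable set
\[
\M_N=\{x\in X\colon Vx_k\in\N_0\text{ for all }k\},
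\]
whose elements have finite support. The \emph{density} of $x\in X$ is $D(x)=\sum_kkx_k$.
For $a>b\ge0$ and $\mu\in\R$, the \emph{HYL model} is
\begin{equation}\label{HYL}
\begin{aligned}
H^\HYL_\mu(x)&=-\mu D(x)+\frac a2D(x)^2-\frac b2\sum_{k=1}^\infty k^2x_k^2,\\
\nu^\HYL_{N,\mu,\alpha}(\mathrm dx)
&=\frac{\exp(-\beta VH^\HYL_\mu(x))}{Z^\HYL_N(\beta,\mu,\alpha)}\,
\nu_{N,\alpha}(\mathrm dx),
\end{aligned}
\end{equation}
where $H^\HYL_\mu(x)=+\infty$ if $D(x)=\infty$, and $Z_N^\HYL$ is the normalising
constant. The case $b=0$ is the particle mean-field (PMF) model.

\subsection{Representation of the partition function}\label{sec-rep}
For $x\in\M_N$ and $A\subset X$ put
\begin{equation}\label{defW}
m_N(x)=\prod_{k=1}^\infty\frac{(Vq_{N,k})^{Vx_k}}{(Vx_k)!},
\qquad
W_N(A)=\sum_{x\in A\cap\M_N}m_N(x)\,\ex^{-\beta VH^\HYL_{\mu+\alpha}(x)},
\end{equation}
with $0^0=1$. Let $\bar q_{N,\alpha}=\sum_kq_{N,k}\ex^{\beta\alpha k}$. Then
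$\nu_{N,\alpha}(\{x\})=\ex^{-V\bar q_{N,\alpha}}m_N(x)\ex^{\beta\alpha VD(x)}$, and
therefore
\begin{equation}\label{rep}
\ex^{V\bar q_{N,\alpha}}Z^\HYL_N(\beta,\mu,\alpha)=W_N(X),
\qquad
\nu^\HYL_{N,\mu,\alpha}(A)=\frac{W_N(A)}{W_N(X)} .
\end{equation}
We have $W_N(X)\ge W_N(\{0\})=1$, and \eqref{tight} below with $R=0$ shows that
$W_N(X)<\infty$.

\subsection{Large deviation principles for empirical cycle counts}\label{sec-results}
A sequence of probability measures $\nu_N$ satisfies an LDP with rate $V$ and good rate
function $\mathcal I$ if $\mathcal I$ has compact sublevel sets and
\[
\limsup_{N\to\infty}\frac1V\log\nu_N(F)\le-\inf_F\mathcal I,
\qquad
\liminf_{N\to\infty}\frac1V\log\nu_N(G)\ge-\inf_G\mathcal I
\]
for all closed $F$ and all open $G$. For $x\in X$ let
\[
I(x)=\sum_{k=1}^\infty\phi_k(x_k),
\qquad
\phi_k(u)=u\log\frac u{q_k}-u+q_k\ge0,
\]
where $0\log0=0$. We write $I_\alpha$ for the same function with $q_k\ex^{\beta\alpha k}$
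in place of $q_k$. All rate functions are $+\infty$ outside $X$.

\begin{theorem}[\textbf{Large deviation principle for HYL and PMF models}]\label{thm-HYL}
Let $d\in\N$, $\beta>0$, $a>b\ge0$, $\alpha\le0$, $\mu\in\R$ and
$\bc\in\{\varnothing,\per,\Dir\}$. Then $(\nu^\HYL_{N,\mu,\alpha})_{N\ge1}$ satisfies an
LDP on $\ell_1(\R)$ with rate $|\Lambda_N|$ and good rate function
\[
I(x)+\beta H^\HYL_{\mu+\alpha,\lsc}(x)
-\inf_{y\in X}\big\{I(y)+\beta H^\HYL_{\mu+\alpha,\lsc}(y)\big\}.
\]
Here
\begin{equation}\label{lsc}
H^\HYL_{\mu,\lsc}(x)=H^\HYL_\mu(x)-\frac{(\mu-aD(x))_+^2}{2(a-b)},
\end{equation}
and this is the lower semicontinuous regularisation of $H^\HYL_\mu$ on $X$.
\end{theorem}

Let $\pi_Kx=(x_1,\dots,x_K,0,0,\dots)$, with $\pi_0x=0$. The proof rests on the identity
\begin{equation}\label{key}
\min\big\{H^\HYL_\mu(x')\colon x'\in X,\ \pi_Kx'=\pi_Kx\big\}=H^\HYL_{\mu,\lsc}(\pi_Kx).
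\end{equation}
The right-hand side is a continuous function of finitely many counts which lies below the
energy, and this gives the upper bound. The minimum is attained by a sequence supported in
$\{1,\dots,K+1\}$, and this gives the lower bound.

A small variation of the argument gives the other two cycle count LDPs of \cite{AD18}.
They are not needed for Theorem~\ref{thm-HYL}.

\begin{prop}[\textbf{Ideal Bose gas and cycle mean-field model}]\label{prop-ideal}
Let $\alpha\le0$ and $\bc\in\{\varnothing,\per,\Dir\}$. Let $U\colon X\to[0,\infty]$ be
such that the functions $U\circ\pi_K$ are finite and continuous and increase pointwise to
$U$. Then the probability measures proportional to $\ex^{-\beta VU}\nu_{N,\alpha}$ satisfy
an LDP on $\ell_1(\R)$ with rate $|\Lambda_N|$ and good rate function
$I_\alpha+\beta U-\inf_X(I_\alpha+\beta U)$. This applies to the ideal gas, $U=0$, and to
the cycle mean-field (CMF) model, $U(x)=\frac a2(\sum_kx_k)^2$ with $a>0$.
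\end{prop}

\begin{remark}
If the cut-off $k\le N$ is dropped for $\bc=\per$ and $\alpha=0$, the Poisson means are not
summable and there is no reference measure on $X$. The second formula in \eqref{rep} still
defines the HYL measure, and Theorem~\ref{thm-HYL} and its proof apply unchanged.
\hfill$\diamond$
\end{remark}

\section{Pressure representation and discussion}\label{sec-2}

\subsection{Pressure}\label{sec-pressure}
The grand canonical partition function is $W_N(X)$, see \eqref{rep}. Its growth rate is
obtained in \eqref{total} below, which gives the pressure formula of
\cite[Theorem~2.8]{AD18} in the following normalisation.

\begin{cor}[\textbf{Pressure representation}]
Under the assumptions of Theorem~\ref{thm-HYL},
\[
\lim_{N\to\infty}\frac1{\beta V}
\log\Big(\ex^{V\bar q_{N,\alpha}}Z^\HYL_N(\beta,\mu,\alpha)\Big)
=\frac{\bar q}\beta-\frac1\beta\inf_{x\in X}
\big\{I(x)+\beta H^\HYL_{\mu+\alpha,\lsc}(x)\big\}.
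\]
\end{cor}

\subsection{Relevance and discussion}\label{sec-discussion}
Huang, Yang and Luttinger \cite{HYL57} wrote their energy in terms of the occupation
numbers of momentum states. Its pressure was found by large deviation methods in
\cite{BLP88,BDLP90}. The cycle model \eqref{HYL}, Theorem~\ref{thm-HYL} and formula
\eqref{lsc} are due to Adams and Dickson \cite{AD18}. They go on to study the zeroes of the
rate function and Bose--Einstein condensation, which we do not revisit. The papers
\cite{AD21a,DV21} treat a different model, in which the counter term acts only on cycles
longer than a diverging threshold.

The proof in \cite[Section~3]{AD18} has three stages.
\begin{enumerate}
\item The LDP for the ideal gas on $\ell_1(\R)$ is derived from Baldi's theorem. This needs
exponential tightness, G\^ateaux differentiability and a Legendre transform over
$\ell_\infty(\R)$.
\item The PMF energy is regularised. Its LDP is then obtained from Varadhan's lemma, the
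contraction principle and the removal of a cut-off.
\item The function \eqref{lsc} is shown to be lower semicontinuous by a case analysis along
arbitrary convergent sequences. Varadhan's bounds are applied to two different
decompositions of the energy, and a further lemma matches the two variational problems.
\end{enumerate}
The later treatment \cite{AD21b}, for the empty boundary condition, keeps this route; see
the outline in its Section~1.3. We know of no other proof.

The proof below needs no intermediate LDP and none of these general theorems. Lower
semicontinuity requires no separate work, because \eqref{key} shows that \eqref{lsc} is an
increasing limit of continuous functions. The boundary conditions, for which \cite{AD18}
refers to \cite{ACK11}, enter only through \eqref{W}.

Several ingredients come from earlier work. The trial sequence which puts the missing
density on one large cycle length is taken from \cite{AD18}, where sums of squares are also
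bounded by squares of sums. The last term of \eqref{lsc} arises in \cite{AD21a}, following
\cite{BLP88}, by optimising over a condensate density. Truncating the cycle length for a
lower bound goes back at least to \cite{ACK11}. Counting configurations and applying
Stirling's formula is the method of types \cite[Section~2.1]{DZ}. It is used for the
cluster sizes of random graphs in \cite{AKP21}, whose lower bound also puts the escaping
mesoscopic mass on a single size. Our contribution is to carry out the optimisation at a
fixed finite $K$, where it gives the exact identity \eqref{key}, and to derive the whole
theorem from that identity.

\section{Proof of the large deviation principles}\label{sec-proofs}

Section~\ref{sec-HYL} proves Theorem~\ref{thm-HYL}, and Section~\ref{sec-ideal} gives the
changes needed for Proposition~\ref{prop-ideal}. Since $X$ is closed in $\ell_1(\R)$ and
carries all our measures, we work in $X$ with the relative topology.

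\subsection{Proof of Theorem~\ref{thm-HYL} -- HYL and PMF LDP}\label{sec-HYL}
Write $\gamma=\mu+\alpha$ and $H=H^\HYL_\gamma$. Let $H_*$ be the right-hand side of
\eqref{lsc} with $\gamma$ in place of $\mu$. Since $\sum_kk^2x_k^2\le D(x)^2$, we have
\begin{equation}\label{coercive}
H\ge h(D),\qquad H_*\ge h(D)-\frac{\gamma^2}{2(a-b)},
\qquad\text{where } h(r)=\frac{a-b}2r^2-\gamma r
\end{equation}
and $h(\infty)=\infty$. For $x\in X$ and $K\in\N$ define
\[
s_K=\frac{(\gamma-aD(\pi_Kx))_+}{a-b},
\qquad
x^K=\Big(x_1,\dots,x_K,\frac{s_K}{K+1},0,0,\dots\Big).
\]
As $0\le s_K\le|\gamma|/(a-b)$, we have $x^K\to x$ in $X$.

\begin{lemma}[\textbf{Energy}]\label{lem-energy}
For all $x\in X$ and $K\in\N$,
\begin{equation}\label{energy}
H(x)\ge H_*(\pi_Kx)=H(x^K).
\end{equation}
Moreover, $H_*(\pi_Kx)$ increases to $H_*(x)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $y=\pi_Kx$, and let $z\in X$ satisfy $\pi_Kz=0$ and $s:=D(z)<\infty$. The supports of
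$y$ and $z$ are disjoint, and $\sum_kk^2z_k^2\le s^2$. Hence
\[
H(y+z)\ \ge\ H(y)-\big(\gamma-aD(y)\big)s+\frac{a-b}2s^2\ \ge\ H_*(y),
\]
where the second step minimises over $s\ge0$. The first inequality is an equality if $z$
has at most one non-zero entry, and the second is an equality if $s=s_K$. Taking $z=x^K-y$
gives the equality in \eqref{energy}. Taking $z=x-y$ gives the inequality if
$D(x)<\infty$, and otherwise it is trivial.

Applying \eqref{energy} to $x^{K+1}$, which has the same first $K$ entries as $x$, gives
$H_*(\pi_{K+1}x)=H(x^{K+1})\ge H_*(\pi_Kx)$. If $D(x)<\infty$, the limit is $H_*(x)$
because $\sum_kkx_k$ and $\sum_kk^2x_k^2$ converge. If $D(x)=\infty$, the limit is
$+\infty=H_*(x)$ by \eqref{coercive}.
\end{proof}

Since $\phi_k\ge0$, it follows that the continuous functions
\begin{equation}\label{JK}
J_K(x)=\sum_{k\le K}\phi_k(x_k)+\beta H_*(\pi_Kx)
\qquad\text{increase pointwise to}\qquad J:=I+\beta H_* .
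\end{equation}
We also note that $\{D\le R\}$ is compact in $X$ for each $R<\infty$. It is closed by
Fatou's lemma, and it is totally bounded because $\|x\|_1\le R$ and
$\|x-\pi_Kx\|_1\le R/K$ on it.

\begin{lemma}[\textbf{Weights}]\label{lem-weights}
Fix $K\in\N_0$ and $R,t>0$. As $N\to\infty$,
\begin{equation}\label{head}
\frac1V\log m_N(y)=\bar q-I(y)+o(1),
\end{equation}
uniformly over $y\in\M_N$ with $y=\pi_Ky$ and all entries at most $R$. For every $N$,
\begin{equation}\label{tail}
\sum_{z\in\M_N\colon\pi_Kz=0}m_N(z)\,\ex^{-tVD(z)}\le\exp\big(VC\ex^{-tK}/t\big).
\end{equation}
\end{lemma}

\begin{proof}
For large $N$ we have $q_{N,k}>0$ for all $k\le K$. Stirling's formula in the form
$\log n!=n\log n-n+O(\log(n+2))$, $n\in\N_0$, gives
\[
\frac1V\log m_N(y)=\sum_{k\le K}\Big(y_k-y_k\log\frac{y_k}{q_{N,k}}\Big)
+O\Big(\frac{K\log(RV+2)}V\Big).
\]
By \eqref{W}, replacing $q_{N,k}$ by $q_k$ changes the sum by $o(1)$, uniformly in $y$, and
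turns it into $\bar q-I(y)$. Summing one exponential series for each $k>K$ shows that the
left-hand side of \eqref{tail} equals $\exp(V\sum_{k>K}q_{N,k}\ex^{-tk})$. Now use
$q_{N,k}\le C$ and $\sum_{k>K}\ex^{-tk}\le\ex^{-tK}/t$.
\end{proof}

\begin{prop}[\textbf{Upper bound}]\label{prop-upper}
For every closed $F\subset X$,
\[
\limsup_{N\to\infty}\frac1V\log W_N(F)\le\bar q-\inf_FJ .
\]
\end{prop}

\begin{proof}
By \eqref{coercive}, and \eqref{tail} with $K=0$ and $t=1$, we have for all $R\ge0$
\begin{equation}\label{tight}
\frac1V\log W_N(\{D\ge R\})\le C+\sup_{r\ge R}\{r-\beta h(r)\}.
\end{equation}
The right-hand side is finite and tends to $-\infty$ as $R\to\infty$. It is therefore
enough to prove the bound with $W_N(F)$ replaced by $W_N(F_R)$, where
$F_R=F\cap\{D\le R\}$ and $R>0$ is fixed.

Let $c<\inf_FJ$ and $t>0$. By \eqref{JK}, the open sets $\{J_K>c\}$ increase and cover the
compact set $F_R$. So $J_K>c$ on $F_R$ for all large $K$. Fix such a $K$. Split each
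$x\in F_R\cap\M_N$ into $y=\pi_Kx$ and $z=x-y$, so that $m_N(x)=m_N(y)m_N(z)$. By
\eqref{energy} we have $I(y)+\beta H(x)\ge J_K(x)>c$. Hence \eqref{head} gives, uniformly
in $x$,
\[
m_N(x)\,\ex^{-\beta VH(x)}\le\ex^{V(\bar q-c+o(1))}\,m_N(z).
\]
There are at most $(RV+1)^K$ possible $y$. Every possible $z$ has $D(z)\le R$, so by
\eqref{tail} the weights $m_N(z)$ add up to at most $\exp(VtR+VC\ex^{-tK}/t)$. Thus
\[
\limsup_{N\to\infty}\frac1V\log W_N(F_R)\le\bar q-c+tR+C\ex^{-tK}/t .
\]
Let $K\to\infty$, then $t\downarrow0$, and then $c\uparrow\inf_FJ$.
\end{proof}

\begin{prop}[\textbf{Lower bound}]\label{prop-lower}
For every open $G\subset X$,
\[
\liminf_{N\to\infty}\frac1V\log W_N(G)\ge\bar q-\inf_GJ .
\]
\end{prop}

\begin{proof}
Let $x\in G$. For all large $K$ we have $x^K\in G$. Fix such a $K$, and define
$y^N\in\M_N$ by $y^N_k=\lfloor Vx^K_k\rfloor/V$. Then $y^N\to x^K$, so $y^N\in G$ for large
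$N$. We bound $W_N(G)$ from below by the single term belonging to $y^N$. Both $I$ and $H$
are continuous on the set of sequences supported in $\{1,\dots,K+1\}$. So \eqref{head},
with $K+1$ in place of $K$, and the equality in \eqref{energy} give
\begin{align*}
\liminf_{N\to\infty}\frac1V\log W_N(G)&\ge\bar q-I(x^K)-\beta H(x^K)\\
&=\bar q-J_K(x)-\phi_{K+1}\Big(\frac{s_K}{K+1}\Big)-\sum_{k>K+1}q_k .
\end{align*}
The last two terms vanish as $K\to\infty$, because $s_K$ is bounded,
$\log q_{K+1}=O(\log K)$ and $\bar q<\infty$. Since $J_K(x)\le J(x)$ and $x\in G$ was
arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-HYL}]
By \eqref{JK}, $J$ is lower semicontinuous. By \eqref{coercive}, it is bounded below and
each of its sublevel sets lies in some $\{D\le R\}$, hence is compact. As $J(0)<\infty$,
the infimum of $J$ is finite. The two bounds with $F=G=X$ give
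\begin{equation}\label{total}
\lim_{N\to\infty}\frac1V\log W_N(X)=\bar q-\inf_XJ .
\end{equation}
Subtracting \eqref{total} from the two bounds and using \eqref{rep}, we obtain the LDP with
good rate function $J-\inf_XJ$.

Finally, $H_*\le H$, and by Lemma~\ref{lem-energy} the function $H_*$ is an increasing
limit of continuous functions, hence lower semicontinuous. Any lower semicontinuous
$f\le H$ satisfies $f(x)\le\liminf_KH(x^K)=H_*(x)$. So $H_*$ is the lower semicontinuous
regularisation of $H$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-ideal} -- Ideal gas and CMF LDP}
\label{sec-ideal}
Multiply $q_{N,k}$ and $q_k$ by $\ex^{\beta\alpha k}$ throughout, so that $I$ becomes
$I_\alpha$. Take $H=H_*=U$ and $s_K=0$, and define $W_N$ with the energy $U$. The measure in
question is then $W_N/W_N(X)$. The conclusions of Lemma~\ref{lem-energy} hold by
assumption, so \eqref{JK}, \eqref{head} and the proof of Proposition~\ref{prop-lower} are
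unchanged.

The energy need no longer control $D$. In the upper bound we replace $D$ by
$\widetilde D(x)=\sum_kc_kx_k$, where $c_k=\frac14\log(k+1)$. The sets
$\{\widetilde D\le R\}$ are compact because $c_k\uparrow\infty$, and their elements have
entries at most $R/c_1$. By Appendix~\ref{app-bc}, $q_{N,k}\le C'k^{-3/2}$ for a constant
$C'$. The exponential series now gives
\[
\sum_{z\in\M_N\colon\pi_Kz=0}m_N(z)\,\ex^{V\widetilde D(z)}\le\ex^{V\varepsilon_K},
\qquad
\varepsilon_K=C'\sum_{k>K}\frac{(k+1)^{1/4}}{k^{3/2}},
\]
where $\varepsilon_0<\infty$ and $\varepsilon_K\to0$. Since $U\ge0$, the case $K=0$ gives
$W_N(\{\widetilde D\ge R\})\le\ex^{V(\varepsilon_0-R)}$, which replaces \eqref{tight}. In
the rest of the proof of Proposition~\ref{prop-upper} there are at most $(RV/c_1+1)^K$
possible $y$, and the weights $m_N(z)$ add up to at most $\ex^{V\varepsilon_K}$. So the
upper bound holds as well.

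Minimising over $u\ge0$ shows that $\phi_k(u)-c_ku\ge q_k(1-\ex^{c_k})$. Hence
$J\ge\widetilde D-\varepsilon_0$, and the lower semicontinuous function $J\ge0$ has compact
sublevel sets. As $J(0)<\infty$, normalising as in \eqref{total} completes the proof.\qed

\appendix

\section{Cycle weights for Dirichlet and periodic boundary conditions}\label{app-bc}

For $\bc=\varnothing$ we have $q_{N,k}=q_k$. For the other two boundary conditions, the
eigenfunction expansion of the heat kernel gives
$\int_{\Lambda_N}g^\bc_t(u,u)\,\mathrm du=\theta_\bc(t)^d$, where
\[
\theta_\per(t)=\sum_{j\in\Z}\ex^{-t(\pi j/N)^2},
\qquad
\theta_\Dir(t)=\sum_{j\ge1}\ex^{-t(\pi j/(2N))^2}.
\]
By monotonicity, each sum differs by at most $1$ from the corresponding Gaussian integral,
over $\R$ and over $[0,\infty)$ respectively. Both integrals equal $2N/\sqrt{4\pi t}$. Thus
the weights \eqref{weights}, before any cut-off, satisfy
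\[
\Big|(kq_{N,k})^{1/d}-\frac1{\sqrt{4\pi\beta k}}\Big|\le\frac1{2N}
\qquad\text{for all }k,N\in\N .
\]
This proves \eqref{W}, and \eqref{W} remains true after setting $q_{N,k}=0$ for $k>N$. With
that cut-off, the inequality $1/N\le k^{-1/2}$ for $k\le N$ also gives
$q_{N,k}\le C'k^{-1-d/2}\le C'k^{-3/2}$ for all $k$ and $N$, where
$C'=((4\pi\beta)^{-1/2}+1/2)^d$. The same bound holds for $\bc=\varnothing$.

\end{document}
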